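# Square-root singularities and natural boundaries for representation zeta functions of branched groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The representation zeta function of every rigid self-similar branched group has a square-root singularity at its abscissa of convergence $\sigma_0$. The number of irreducible representations of degree at most $N$ therefore has order $N^{\sigma_0}(\log N)^{-3/2}$. For infinitely iterated wreath products of a perfect group $Q$ we obtain an asymptotic formula. If $Q$ is a permutation group whose order is not a perfect power, we also prove that the imaginary axis is a natural boundary for every branch of the zeta function. For these groups this answers a question of Bartholdi and de la Harpe.

## 1. Introduction

Let $\widehat G$ be the set of classes of finite-dimensional irreducible complex representations of a group $G$, continuous if $G$ is profinite. Let $r_n$ be the number of those of degree $n$. The group is *rigid* if all $r_n$ are finite. In that case put
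$$R_N=\sum_{n\le N}r_n,\qquad \zeta_G(s)=\sum_n r_nn^{-s},$$
and let $\sigma_0$ be the abscissa of convergence.

Let a finite group $Q$ act on a set $X$ of size $d\ge2$. We call $G$ *branched* if there is an injective homomorphism $\psi:G\to G\wr_XQ$ such that

* the actions of $G$ on the sets $X^n$, obtained by iterating $\psi$, are transitive;
* $\psi(K)\supseteq K^X$ for some subgroup $K$ of finite index.

For profinite $G$ we take $\psi$ continuous and $K$ open. Examples are the Grigorchuk group, the Gupta–Sidki groups and, for transitive $Q$, the profinite iterated wreath product $W(Q)\cong W(Q)\wr_XQ$.

### Previous results

Bartholdi and de la Harpe [BH, Theorems 2, 3, 17] proved the following for $Q$ perfect and transitive. The group $W(Q)$ is rigid, $0<\sigma_0<\infty$, and the zeta function has a Puiseux expansion in $(s-\sigma_0)^{1/e}$ for **some** $e$ with $2\le e\le d$. It continues to a multivalued function on $\operatorname{Re}s>0$. They found $e=2$ numerically in three examples. They asked whether the imaginary axis is a natural boundary for all continuations [BH, Question 18].

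Bartholdi [B, Theorem A] extended this theorem to rigid self-similar branched groups, all of which are branched in the sense above. He proved that $0<\sigma_0<\infty$ and obtained a system of functional equations and a Puiseux expansion, again with an undetermined $e\le d$.

To my knowledge these are the best previous results. They do not determine the type of the singularity or the order of $R_N$, and they leave the question open for every $Q$.

### New results

**Theorem A.** *Let $G$ be a rigid branched group with $0<\sigma_0<\infty$. Near $\sigma_0$ there is a convergent expansion*
$$\zeta_G(s)=\sum_{k\ge0}\alpha_k(s-\sigma_0)^{k/2}\qquad\text{with }\alpha_1<0. \tag{1}$$
*Moreover $R_N\asymp N^{\sigma_0}(\log N)^{-3/2}$ as $N\to\infty$.*

This covers all the groups in the two theorems quoted above, including the Grigorchuk and Gupta–Sidki groups.

**Theorem B.** *Let $Q$ be perfect and transitive, and let $G=W(Q)$. Then $\sigma_0$ is the only singularity of $\zeta_G$ on the line $\operatorname{Re}s=\sigma_0$, and*
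$$R_N\sim\frac{|\alpha_1|}{2\sqrt\pi\,\sigma_0}\,\frac{N^{\sigma_0}}{(\log N)^{3/2}} .$$

For $A_5$ on five points, the numerical values in [BH] give $\sigma_0\approx1.17835$ and a leading constant $\approx1.6137$.

A *branch* of $\zeta_G$ is a germ obtained from the Dirichlet series by analytic continuation along a path in $\operatorname{Re}s>0$.

**Theorem C.** *Let $Q\le\operatorname{Sym}(X)$ be perfect and transitive, and suppose that*
$$|Q|\text{ is not a $p$-th power for any prime $p$ dividing }d-1. \tag{$*$}$$
*Then no branch of $\zeta_{W(Q)}$ extends to a single-valued meromorphic function on a half-disc $\{|s-it_0|<\varepsilon,\ \operatorname{Re}s>0\}$ with $t_0\in\mathbb R$. In particular, there is no path in $\operatorname{Re}s>0$ ending on the imaginary axis along which $\zeta_{W(Q)}$ continues holomorphically up to the end point.*

Condition $(*)$ holds whenever $|Q|$ is not a perfect power. So it holds for the three examples of [BH], for all groups of prime degree, and for every transitive action of $A_n$, $n\ge5$. I do not settle Question 18 when $(*)$ fails or the action is unfaithful.

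### Method

Square-root singularities are familiar from tree counting (Pólya, Otter) and from the Drmota–Lalley–Woods theorem on positive, strongly connected systems; see [FS, Chapter VII]. The local analysis in §4 follows that pattern. The theorem itself does not apply, because our system has negative coefficients and need not be strongly connected. Even positive systems can have exponents $1/4,1/8,\dots$ when they are not strongly connected [BD]. Lemmas 2 and 3 overcome these two obstacles.

For Theorem C we show that a single-valued branch would force $\zeta$ to have bounded degree over the fields generated by its high dilates $\zeta(ms)$. A valuation argument shows that this is impossible.

## 2. The functional equation

In §§2–4, $G$ is as in Theorem A. Identify $G$ with $\psi(G)$. Replacing $K$ by its normal core, we may assume that $K$ is normal. Put $\beta=[G:K]$. Each $K^{X^n}$ is a normal subgroup of finite index in $G$, contained in $K$.

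We use the following standard facts for a normal subgroup $N$ of finite index $i$ in a group $\Gamma$. Each element of $\widehat N$ lies under between $1$ and $i$ elements of $\widehat\Gamma$. Each element of $\widehat\Gamma$ lies over a single orbit in $\widehat N$, of size at most $i$. The ratio of the degrees is an integer at most $i$.

### Types

The use of types follows [B]. Let $\mathcal A$ be the set of $G$-orbits on $\widehat K$, and write $|a|$ for the common degree of the members of $a\in\mathcal A$. A representation $\rho\in a$ has a stabiliser $I\le G/K$ and an obstruction class $c\in H^2(I,\mathbb C^\times)$. The conjugacy class of $(I,c)$ is the *type* of $a$. There are finitely many types. Put
$$y_\tau(s)=\sum_{a\text{ of type }\tau}|a|^{-s}.$$
By Clifford theory,
$$\zeta_G(s)=\sum_\tau v_\tau(s)\,y_\tau(s), \tag{2}$$
where the $v_\tau$ are nonzero Dirichlet polynomials with nonnegative coefficients. Also $\zeta_K$ is a positive linear combination of the $y_\tau$, so it has abscissa $\sigma_0$.

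For real $s>\sigma_0$, the facts above give, as in [LM],
$$\zeta_K(s)^d=\zeta_{K^X}(s)\le[K:K^X]^{1+s}\zeta_K(s).$$
Hence $\zeta_K(\sigma_0)<\infty$ by monotone convergence. So **all $y_\tau$ converge absolutely and are continuous on $\operatorname{Re}s\ge\sigma_0$.**

### Children

If a member of $a$ lies over $\boxtimes_x\rho_x\in\widehat{K^X}$, the orbits of the $\rho_x$ form a tuple $f\in\mathcal A^X$. This tuple is well defined up to the action of $Q$. We call its $Q$-translates the *child tuples* of $a$, and its entries the *children* of $a$. The number $|f|=\prod_x|f(x)|$ divides $|a|$.

Iterating defines the *$n$-th descendants* of $a$. They are the orbits of the tensor factors of any constituent of $\pi|_{K^{X^n}}$, where $\pi\in a$. We note that
$$\text{if $|a|\ge2$ and $d^n>\beta$, every $n$-th descendant of $a$ has degree less than }|a|. \tag{3}$$
Otherwise $\pi|_{K^{X^n}}$ is irreducible and has exactly one nonlinear factor. Then $K$ fixes the position of this factor, and transitivity gives $d^n\le\beta$.

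For $f\in\mathcal A^X$ define the Dirichlet polynomial
$$w_\tau(f;s)=\frac1{|Q\cdot f|}\sum_a\Big(\frac{|a|}{|f|}\Big)^{-s},$$
where $a$ runs over the orbits of type $\tau$ having $f$ as a child tuple. Then
$$y_\tau(s)=\sum_{f\in\mathcal A^X}w_\tau(f;s)\,|f|^{-s}. \tag{4}$$

A *shape* is a partition of $X$ with a type attached to each block. The shape of $f$ is the partition into its fibres, labelled by the types of its values.

**Lemma 1.** *The polynomial $w_\tau(f;s)$ depends only on $\tau$ and the shape of $f$.*

*Proof.* For each type fix a representative stabiliser and cocycle. Choose $\rho_x\in f(x)$ and projective extensions $\tilde\rho_x$ with these stabilisers $I_x$ and these cocycles, making equal choices along each fibre of $f$.

The stabiliser of $\rho=\boxtimes\rho_x$ in $(G/K)\wr_XQ$ is $(\prod I_x)\rtimes Q_f$, where $Q_f$ is the stabiliser of $f$. A projective extension $\tilde\rho$ is given by $\boxtimes\tilde\rho_x$, with $Q_f$ permuting the tensor factors. Its cocycle is the product of the chosen cocycles. So the stabiliser and the cocycle depend only on the shape.

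Let $\rho'$ arise from another tuple of the same shape. Replacing $\tilde\rho$ by $\tilde\rho'$ in isotypic decompositions is the usual isomorphism of character triples ([I, Chapter 11], [B, §4]). For every group between $K^X$ and $G\wr_XQ$, it matches the representations over conjugates of $\rho$ with those over conjugates of $\rho'$. It does the same for projective representations whose cocycle is inflated from the quotient by $K^X$. It commutes with restriction and conjugation, and it preserves degree ratios. Hence it preserves $G$-orbits in $\widehat K$ and their types. ∎

### The system and its Taylor coefficients

Write $w_\tau(P;s)$ for the value on a shape $P$, with $w_\tau(P;s)=0$ if no tuple has shape $P$. Put $P'\le P$ if each block of $P'$ lies in a block of $P$ of the same type. Define Dirichlet polynomials $c_\tau(P;s)$ by
$$w_\tau(P;s)=\sum_{P'\le P}c_\tau(P';s).$$
Then (4) becomes
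$$y_\tau(s)=\sum_Pc_\tau(P;s)\prod_{E\in P}y_{\operatorname{type}(E)}(|E|s). \tag{5}$$

Call a type *infinite* if infinitely many orbits have it. For the other types, $y_\tau$ is entire. From now on, vectors and matrices are indexed by the infinite types.

On the right of (5), replace the factor of each singleton block of infinite type $\upsilon$ by a variable $Y_\upsilon$. This gives functions $F_\tau(s,Y)$, polynomial in $Y$ and holomorphic for $\operatorname{Re}s>\sigma_0/2$, such that
$$y(s)=F(s,y(s)).$$

Although $F$ has coefficients of both signs, its Taylor coefficients at $y(s)$ are Dirichlet series with nonnegative coefficients. For $\operatorname{Re}s\ge\sigma_0$,
$$F_\tau(s,y(s)+H)=\sum_{Z\subseteq X}\ \sum_{t}\ \sum_{f\in\mathcal A^{X\setminus Z}}w_\tau(f\sqcup t;s)\,|f|^{-s}\prod_{x\in Z}H_{t(x)}. \tag{6}$$
Here $t$ assigns an infinite type to each point of $Z$, and $f\sqcup t$ is the shape of $f$ with these typed singletons added. To check (6), expand the products defining $F_\tau$. The coefficient belonging to $(Z,t)$ is $\sum_f|f|^{-s}\sum_{P\le f\sqcup t}c_\tau(P;s)$, as claimed.

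We can extend $f$ over any subset of $Z$ by distinct new orbits of the prescribed types, without changing the shape. Therefore
$$\text{if a monomial in $H$ occurs in (6), so does each of its divisors.} \tag{7}$$
A monomial that occurs has a positive coefficient at every real $s\ge\sigma_0$.

## 3. The Jacobian

Let $J(s)=\partial_YF(s,y(s))$. By (6),
$$J_{\tau\upsilon}(s)=\sum_{x\in X}\ \sum_{f\in\mathcal A^{X\setminus\{x\}}}w_\tau\big(f\sqcup(x\mapsto\upsilon);s\big)\,|f|^{-s}. \tag{8}$$
Draw an arrow $\tau\to\upsilon$ if $J_{\tau\upsilon}\neq0$. By (7), $F_\tau$ involves $Y_\upsilon$ only if $\tau\to\upsilon$. A *component* is a strongly connected component $\mathcal C$ of this graph, and $J_{\mathcal C}$ is the corresponding diagonal block of $J$.

**Lemma 2.** *Let $s\ge\sigma_0$ be real. If $J_{\mathcal C}(s)$ has spectral radius at least $1$, then*
$$\sum_{\operatorname{type}(a)\in\mathcal C}|a|^{-s}\log|a|=\infty .$$

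*Proof.* Suppose the sum is finite. There are orbits $a_0$ with type $\tau_0\in\mathcal C$ and arbitrarily large degree $R\ge2$, such that every child of $a_0$ with type in $\mathcal C$ has degree less than $R$. To find one, pass to a child of equal degree with type in $\mathcal C$ as long as possible. This stops by (3).

Put $m(a)=\lfloor\log_R|a|\rfloor$ if $a$ has type in $\mathcal C$, and $m(a)=0$ otherwise. If $a$ has type in $\mathcal C$ and child tuple $f$, then
$$m(a)\ge\mathbf 1_{a=a_0}+\sum_xm(f(x)).$$
For $\tau\in\mathcal C$ let $V_\tau=\sum_{\operatorname{type}(a)=\tau}m(a)|a|^{-s}$. Summing the inequality gives
$$V_\tau\ge\mathbf 1_{\tau=\tau_0}R^{-s}+\sum_x\sum_{f\in\mathcal A^X}m(f(x))\,w_\tau(f;s)\,|f|^{-s}.$$

Expand $(J_{\mathcal C}V)_\tau$ by (8), as a sum over $x$, a tuple on $X\setminus\{x\}$, and an orbit $b$. Every term in which $b$ is not an entry of the tuple appears in the double sum above. The $w_\tau$ are bounded and $\sum_a|a|^{-s}$ is finite, so the remaining terms total at most
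$$C\sum_bm(b)|b|^{-2s}\le CR^{-s}\|V\|_1,$$
with $C$ independent of $R$. Thus
$$V_\tau\ge\mathbf 1_{\tau=\tau_0}R^{-s}+(J_{\mathcal C}V)_\tau-CR^{-s}\|V\|_1 .$$

Pair this with a positive left Perron eigenvector of $J_{\mathcal C}(s)$. Its eigenvalue is at least $1$, so $\|V\|_1$ is bounded below by a positive constant independent of $R$. But
$$\|V\|_1\le\sum_{\operatorname{type}(a)\in\mathcal C,\ |a|\ge R}|a|^{-s}\log_2|a|,$$
which tends to $0$ as $R\to\infty$. This is a contradiction. ∎

It follows that $J(s)$ has spectral radius less than $1$ for real $s>\sigma_0$. By continuity, its spectral radius at $\sigma_0$ is at most $1$. Call $\mathcal C$ *critical* if $J_{\mathcal C}(\sigma_0)$ has spectral radius $1$.

**Lemma 3.** *The powers of $J(\sigma_0)$ are bounded. No directed path joins two different critical components.*

*Proof.* Fix $n$. The sum of column $\upsilon$ of $J(s)^n$ is a Dirichlet series with nonnegative coefficients. Let $N_\upsilon(L)$ be the sum of its coefficients of $k^{-s}$ over $k\le L$.

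*Step 1: what $N_\upsilon(L)$ counts.* Given $L\ge1$, choose an orbit $b$ of type $\upsilon$ whose degree exceeds $\beta L$ and the degrees of all orbits of finite type. We claim that
$$N_\upsilon(L)=\#\{a\in\mathcal A:\ b\text{ is an $n$-th descendant of }a,\ |a|\le L|b|\}. \tag{9}$$
Suppose that $|b'|\ge|b|$, that $b'$ is a child of $a$, and that $|a|=k|b'|$ with $k\le L$. The other entries of a child tuple of $a$ then have degree at most $L$. So $b'$ occurs exactly once and is the largest child.

By (8), the number of such $a$ of type $\tau$ is the coefficient of $k^{-s}$ in $J_{\tau,\operatorname{type}(b')}$. Hence $N_\upsilon(L)$ counts the chains $b=a_0,\dots,a_n$ in which $a_{i-1}$ is a child of $a_i$ and $|a_n|\le L|b|$. Such a chain is recovered from $a_n$ by taking largest children. This proves (9).

*Step 2: the count is almost independent of $\upsilon$.* Fix $v\in X^n$ with stabiliser $S\le G$, so $[G:S]=d^n$. Let $U$ be the kernel of the projection $S\to G$ to the coordinate $v$, and let $K_v$ be the factor of $K^{X^n}$ at $v$. The preimage of $K$ under this projection is $K_v\times U$. It has index at most $\beta$ in $S$, and both factors are normal in $S$.

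Say that $\theta\in\widehat U$ and $a\in\mathcal A$ are *linked* if some $\Pi\in\widehat G$ lies over $a$ and over $\rho\boxtimes\theta$ for some $\rho\in b$.

Suppose $\deg\theta<|b|$, and let $\xi\in\widehat S$ lie over $\rho\boxtimes\theta$. Every constituent of $\xi|_{K^{X^n}}$ has its unique largest tensor factor at $v$, so its inertia group in $G$ lies in $S$. By the Clifford correspondence, $\operatorname{Ind}_S^G\xi$ is irreducible. There are at most $\beta$ choices of $\rho$ and then at most $\beta$ choices of $\xi$. So $\theta$ is linked to between $1$ and $\beta^2$ orbits $a$. Each of them has $b$ as an $n$-th descendant and satisfies
$$\beta^{-1}d^n\deg\theta\le|a|/|b|\le\beta d^n\deg\theta .$$

Conversely, let $a$ be counted in (9). By transitivity on $X^n$, it is linked to some $\theta$. Any such $\theta$ has degree at most $\beta L<|b|$, so the previous paragraph applies to it. There are at most $\beta$ representations $\Pi$ over $a$. Each determines $\xi$, as the sum of the $K^{X^n}$-isotypic components whose largest factor is at $v$. So $a$ is linked to at most $\beta^2$ representations $\theta$.

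Let $N^U(L)$ be the number of $\theta\in\widehat U$ of degree at most $L$. We have shown
$$\beta^{-2}N^U\big(L/(\beta d^n)\big)\le N_\upsilon(L)\le\beta^2N^U(\beta L/d^n).$$
Therefore $N_\upsilon(L)\le\beta^4N_{\upsilon'}(\beta^2L)$ for all $\upsilon,\upsilon'$ and $L$. By partial summation, any two column sums of $J(\sigma_0)^n$ differ by a factor of at most $\beta^{4+2\sigma_0}$.

*Step 3: conclusion.* The smallest column sum of a nonnegative matrix is at most its spectral radius. So all column sums of $J(\sigma_0)^n$ are at most $\beta^{4+2\sigma_0}$, for every $n$.

Suppose a path joins distinct critical components $\mathcal C$ and $\mathcal C'$. Take a shortest one, of length $p$. It gives a nonzero nonnegative matrix $A$ such that, at $\sigma_0$,
$$(J^{n+p})_{\mathcal C\mathcal C'}\ge\sum_{i=0}^nJ_{\mathcal C}^{\,i}\,A\,J_{\mathcal C'}^{\,n-i}.$$
Pairing with positive Perron eigenvectors on both sides shows that the right side is unbounded. This is a contradiction. ∎

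## 4. Proof of the expansion (1)

Put $u=s-\sigma_0$. We treat the components in turn, each after all those it depends on. We show that every $y_\tau$ is a convergent power series in $u^{1/2}$.

*Noncritical components.* Here $1-J_{\mathcal C}(\sigma_0)$ is invertible. By the implicit function theorem and the continuity of $y$, the vector $y_{\mathcal C}$ is locally a holomorphic function of $s$ and of the earlier $y_\upsilon$ it depends on. So it is a power series in $u^{1/2}$. It is holomorphic at $\sigma_0$ if no path leads from $\mathcal C$ to a critical component.

In particular, a critical component exists. Otherwise (2) would make $\zeta_G$ holomorphic at $\sigma_0$, contrary to Landau's theorem.

*Critical components.* By Lemma 3, the earlier $y_\upsilon$ on which $\mathcal C$ depends are holomorphic at $\sigma_0$. Substituting them gives $y_{\mathcal C}=\Phi(s,y_{\mathcal C})$, where $\Phi(s,Y)$ is polynomial in $Y$ and holomorphic near $s=\sigma_0$. By Lemma 2,
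$$y_{\mathcal C}'(s)\text{ is unbounded as }s\downarrow\sigma_0. \tag{10}$$

The eigenvalue $1$ of $J_{\mathcal C}(\sigma_0)$ is algebraically simple. Take positive left and right eigenvectors $\ell,r$ with $\ell r=1$, and put
$$\kappa=\tfrac12\,\ell\,\partial_Y^2\Phi\big(\sigma_0,y_{\mathcal C}(\sigma_0)\big)(r,r).$$
By (6), $\kappa\ge0$.

Suppose $\kappa=0$. Then (6) and (7) show that $\Phi$ is affine in $Y$. Since $\det(1-J_{\mathcal C}(s))\ne0$ for real $s>\sigma_0$, Cramer's rule makes $y_{\mathcal C}$ meromorphic at $\sigma_0$. It is bounded as $s\downarrow\sigma_0$, so it is holomorphic there. This contradicts (10). Hence $\kappa>0$.

Write $Y=y_{\mathcal C}(\sigma_0)+zr+z^\perp$ with $\ell z^\perp=0$. Project the equation $\Phi-Y=0$ to $\ker\ell$ along $r$. The implicit function theorem gives $z^\perp$ as a holomorphic function of $(u,z)$, of size $O(|u|+|z|^2)$.

The remaining equation $\ell(\Phi-Y)=0$ has the form $g(u,z)=0$, with $g$ holomorphic and $g(0,z)=\kappa z^2+O(z^3)$. By Weierstrass preparation, $z$ satisfies a monic quadratic equation with coefficients holomorphic in $u$. So $y_{\mathcal C}$ is a convergent power series in $u^{1/2}$. By (10), the coefficient of $u^{1/2}$ is nonzero for some $\tau\in\mathcal C$.

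Finally, each $y_\tau$ is nonincreasing on $[\sigma_0,\infty)$, so its coefficient of $u^{1/2}$ is at most $0$. Since all $v_\tau(\sigma_0)$ are positive, (2) gives (1). ∎

## 5. Counting representations

We need a local form of the Ikehara–Delange theorem [D]. Put
$$\nu=\sum_{n\ge2}r_nn^{-\sigma_0}(\log n)\,\delta_{\log n},\qquad\gamma=\frac{|\alpha_1|}{2\sqrt\pi}.$$

**Lemma 4.** *Suppose $\zeta_G$ is holomorphic at $\sigma_0+it$ for $0<|t|\le T$. For every bounded interval $I$, all limit points of $x^{1/2}\nu(x+I)$ as $x\to\infty$ lie between $\gamma(|I|-2\pi/T)$ and $\gamma(|I|+2\pi/T)$.*

*Proof.* Let $\nu_0$ be the measure $\gamma y^{-1/2}dy$ on $(0,\infty)$. The Laplace transform of $\nu-\nu_0$ is
$$h(u)=-\zeta_G'(\sigma_0+u)-\tfrac12|\alpha_1|u^{-1/2}.$$
By (1) and the hypothesis, $h$ is continuous on $\{\operatorname{Re}u\ge0,\ |\operatorname{Im}u|\le T\}$, and $t\mapsto h(it)$ is absolutely continuous on $[-T,T]$.

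We use Selberg's functions $k_\pm$ (see [V]). They satisfy
$$k_-\le\mathbf 1_I\le k_+,\qquad\int k_\pm=|I|\pm2\pi/T,\qquad k_\pm(y)=O\big((1+y^2)^{-1}\big),$$
and their Fourier transforms are supported in $[-T,T]$. Let $k$ be either of them, and write $k(y)=\int_{-T}^T\hat k(t)e^{-ity}dt$. The function $\hat k$ is absolutely continuous, because $yk(y)\in L^2$. For $\epsilon>0$,
$$\int k(y-x)e^{-\epsilon y}\,d(\nu-\nu_0)(y)=\int_{-T}^T\hat k(t)\,h(\epsilon+it)\,e^{itx}\,dt .$$
We may let $\epsilon\to0$ by dominated convergence, since $\int y^{-1}d\nu\le\zeta_G(\sigma_0)<\infty$. Integration by parts shows that the right side is then $O(1/x)$. Hence
$$\int k(y-x)\,d\nu(y)=\Big(\gamma\int k+o(1)\Big)x^{-1/2},$$
and the lemma follows. ∎

**End of the proof of Theorem A.** With $x=\log N$ we have
$$R_N=r_1+\int_{(0,x]}e^{\sigma_0y}y^{-1}\,d\nu(y). \tag{11}$$
By (1), Lemma 4 applies for some $T>0$. It gives $\nu([y,y+1])\ll y^{-1/2}$. Summing over unit intervals in (11) yields $R_N\ll e^{\sigma_0x}x^{-3/2}$. Taking $I=[-4\pi/T,0]$ gives the matching lower bound. ∎

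**Proof of Theorem B.** By [BH], Theorem A applies to $G=W(Q)$, with $K=G$. There is a single type. By [BH, Proposition 5],
$$w(P;s)=[Q:Q_P]^{-1-s}\zeta_{Q_P}(s), \tag{12}$$
where $Q_P$ is the subgroup preserving each block of $P$.

The only component is critical. So $J(s)$ is a Dirichlet series with nonnegative coefficients and $J(\sigma_0)=1$. Constant tuples in (8) show that its support contains $d(\deg\rho)^{d-1}$ for every $\rho\in\widehat G$.

Suppose $J(\sigma_0+it)=1$ with $t\ne0$. Then $k^{it}=1$ for every $k$ in the support. It follows that $\log\deg\rho$ is a rational multiple of $\log d$ for every $\rho\in\widehat G$.

Let $p$ be a prime dividing $d$. Since $Q$ is a quotient of $G$, the prime $p$ divides the degree of every nonlinear irreducible character of $Q$. Since $Q$ is perfect, $|Q|=\sum_\chi\chi(1)^2\equiv1\pmod p$. This is impossible, because $d$ divides $|Q|$.

So $J(\sigma_0+it)\neq1$ for $t\ne0$. The implicit function theorem, applied to $Y=F(s,Y)$, shows that $\zeta_G$ is holomorphic at these points. Lemma 4 now holds for all $T$, so $x^{1/2}\nu(x+I)\to\gamma|I|$ for every $I$. Together with (11) and the bound $\nu([y,y+1])\ll y^{-1/2}$, this gives
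$$R_N\sim\gamma\, e^{\sigma_0x}x^{-3/2}\int_{-\infty}^0e^{\sigma_0y}\,dy=\frac\gamma{\sigma_0}\,N^{\sigma_0}(\log N)^{-3/2}.\qquad∎$$

## 6. The natural boundary

Let $Q$ be as in Theorem C, and write $\zeta=\zeta_{W(Q)}$ and $\zeta_m(s)=\zeta(ms)$. Let $M$ be the set of positive integers with no prime factor greater than $d$. All degrees of irreducible representations of $W(Q)$ lie in $M$ [BH, Corollary 8]. Equation (5) reads
$$\zeta=\Psi(s;\zeta_1,\dots,\zeta_d),\qquad\Psi(s;Y_1,\dots,Y_d)=\sum_Pc(P;s)\prod_{E\in P}Y_{|E|}.$$
By (12), the coefficients $c(P;s)$ lie in $\mathbb Q[p^{-s}:p\le d]$, where $p$ denotes a prime. Put
$$\Theta(s,Y)=\Psi(s;Y,\zeta_2,\dots,\zeta_d)-Y=F(s,Y)-Y .$$

### 6.1. Branch points near the line of convergence

We use the following case of Baker's theorem [Ba, Theorem 3.1]. There is $C_0=C_0(d)$ such that
$$\Big|\sum_{p\le d}b_p\log p\Big|\ge k^{-C_0} \tag{13}$$
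whenever $k\ge2$ and the $b_p$ are integers, not all zero, with $|b_p|\le k$.

**Lemma 5.** *There is a constant $C_1$ such that, for all small $\eta>0$, every real interval of length $\eta^{-C_1}$ contains a number $t$ with the following property: $\zeta$ does not extend meromorphically from the right half of the disc $|s-\sigma_0-it|<\eta$ to the whole disc.*

*Proof.* We first find almost periods. For small $\delta>0$ put $k=\lceil\delta^{-3}\rceil$ and
$$h(t)=\prod_{p\le d}\cos^{2k}\big(\tfrac12t\log p\big).$$
This trigonometric polynomial has nonnegative coefficients with sum $1$, and constant term at least $(2k+1)^{-d}$. By (13), its nonzero frequencies have absolute value at least $k^{-C_0}$. So its mean over any interval of length $4k^{C_0}(2k+1)^d$ is at least $\frac12(2k+1)^{-d}$.

If $|p^{-it}-1|>\delta$ for some $p$, then $h(t)\le e^{-k\delta^2/4}$, which is less than this mean when $\delta$ is small. Hence every interval of this length, which is $\delta^{-O(1)}$, contains a $t$ with $|p^{-it}-1|\le\delta$ for all $p\le d$.

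Now replace each $p^{-s}$ by $p^{-s}e^{i\theta_p}$ in the Dirichlet series that form the coefficients of $\Theta$. These series converge absolutely for $\operatorname{Re}s>\sigma_0/2$. So the result $\Theta(s,\theta,Y)$ is holomorphic for $(s,\theta)$ near $(\sigma_0,0)$.

Since $\kappa>0$ in §4, $\alpha_0=\zeta(\sigma_0)$ is a root of $\Theta(\sigma_0,0,Y)$ of multiplicity exactly two. By Weierstrass preparation, near $(\sigma_0,0,\alpha_0)$ the equation $\Theta=0$ is equivalent to
$$(Y-A(s,\theta))^2=\Delta(s,\theta),$$
with $A$ and $\Delta$ holomorphic. Since $\alpha_1\ne0$, the function $\Delta(\cdot,0)$ has a simple zero at $\sigma_0$. So $\Delta(\cdot,\theta)$ has a simple zero at a point $\sigma_0+O(|\theta|)$.

Take $\delta$ to be a small constant multiple of $\eta$, and choose $t$ as above. Write $p^{-it}=e^{i\theta_p}$ with $\theta=O(\delta)$. The simple zero then lies in the disc $|s-\sigma_0|<\eta$. On the right half of this disc, $\zeta(s+it)$ is close to $\alpha_0$, because the series converges absolutely at $\sigma_0$. Hence
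$$(\zeta(s+it)-A(s,\theta))^2=\Delta(s,\theta)$$
there. A meromorphic extension would make $\Delta(\cdot,\theta)$ a square on the whole disc, which is impossible at a simple zero. ∎

### 6.2. Irreducibility

Let $\mathbb K$ be the field of Hahn series $\sum c_kk^{-s}$ with complex coefficients and well-ordered support in $\mathbb R_{>0}$. It is algebraically closed, because its coefficient field is algebraically closed and its value group is divisible. Let $\mathbb K_{\mathbb Q}$ be the subfield of series with rational coefficients.

If $k$ is the least element of the support of $f\neq0$, put $\|f\|=1/k$. This is a non-archimedean absolute value. The substitution $\iota_j:s\mapsto js$ is an automorphism of both fields, and $\|\iota_jf\|=\|f\|^j$.

**Lemma 6.** *The polynomial $\Theta(s,Y)/(Y-\zeta)$ has degree $d-1$ and is irreducible over $\mathbb K_{\mathbb Q}$. Its roots in $\mathbb K$ have absolute value greater than $1$.*

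*Proof.* For $Z\subseteq X$ let $Q_{(Z)}$ be the pointwise stabiliser. We claim that
$$[Q:Q_{(Z)}]\ge|Q|^{|Z|/d}. \tag{14}$$
Shearer's inequality [CGFS] says that if a family of sets covers each coordinate of a random vector $m$ times, then the entropies of the restrictions to these sets sum to at least $m$ times the total entropy. Apply it to $(gx)_{x\in X}$, with $g$ uniform in $Q$, and to the family $(qZ)_{q\in Q}$. Each restriction has entropy $\log[Q:Q_{(Z)}]$, the total entropy is $\log|Q|$, and $m=|Q||Z|/d$. This gives (14).

By (6), (12) and (14),
$$\Theta(s,\zeta+H)=\sum_{k=1}^dA_kH^k-H,\qquad\|A_k\|\le|Q|^{-k/d},\qquad A_d=|Q|^{-1-s}.$$
Put $H=\lambda T$ with $\lambda=|Q|^{s/(d-1)}\in\mathbb K_{\mathbb Q}$. For $k<d$,
$$\|A_k\lambda^{k-1}\|\le|Q|^{\frac{k-1}{d-1}-\frac kd}<1 .$$
So $\Theta(s,\zeta+H)/H$ is a polynomial in $T$ over the valuation ring of $\mathbb K_{\mathbb Q}$. Its leading coefficient is a unit, and its reduction is
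$$|Q|^{-1}T^{d-1}-1\in\mathbb Q[T].$$
By $(*)$ and Capelli's criterion for binomials, the reduction is irreducible. Hence so is the polynomial. Its roots satisfy $\|T\|=1$, so $\|\zeta+H\|=\|\lambda\|>1$. ∎

For integers $N\ge0$ put
$$B_N=\mathbb Q\big(p^{-s}\ (p\le d),\ \ \zeta_m\ (m\in M,\ m>N)\big)\subseteq\mathbb K_{\mathbb Q}.$$
Thus $B_{n-1}=B_n(\zeta_n)$ if $n\in M$, and $B_{n-1}=B_n$ otherwise. For $n\in M$, the element $\zeta_n$ is a root of $\Theta(ns,Y)\in B_n[Y]$. So $\zeta$ is algebraic over every $B_N$. Applying $\iota_n$ to Lemma 6 gives
$$\text{if $L$ is a field with $B_n\subseteq L\subseteq\mathbb K_{\mathbb Q}$ and $\zeta_n\notin L$, then }[L(\zeta_n):L]=d. \tag{15}$$

The elements of $B_n$ are meromorphic at $\sigma_0/n$, and by (1) the function $\zeta_n$ is not. Therefore
$$\Theta(ns,Y)\text{ is irreducible over $B_n$ for every }n\in M. \tag{16}$$

### 6.3. The degree of $\zeta$ is unbounded

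**Lemma 7.** *The degrees $[B_N(\zeta):B_N]$ are unbounded as $N\to\infty$.*

*Proof.* The fields $B_N$ decrease. So if the degrees are bounded, $\zeta$ has the same minimal polynomial $\mu$ over $B_N$ for all large $N$. Assume this.

Call $(z_m)_{m\in M}\in\mathbb K^M$ a *solution* if $z_m=\zeta_m$ for all large $m$ and
$$z_m=\Psi(ms;z_m,z_{2m},\dots,z_{dm})\qquad\text{for all }m\in M.$$
Given a solution, take $N$ large. By (16) and descending induction on $m$, there is a $B_N$-embedding $B_0\to\mathbb K$ sending each $\zeta_m$ to $z_m$. Hence $\mu(z_1)=0$.

So $z_1$ takes only finitely many values over all solutions. Let $g$ be the largest value of $\|z_1\|$. Taking $z_m=\zeta_m$ for $m\ge2$ and $z_1$ a root from Lemma 6 shows that $g>1$.

If $z$ is a solution and $j\in M$, then $(\iota_j^{-1}z_{jm})_m$ is also a solution. So every solution satisfies
$$\|z_j\|\le g^j\qquad(j\in M).$$

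Some solution has $\|z_d\|=g^d$. To construct it, take a solution $z'$ with $\|z_1'\|=g$ and put $z_{dm}=\iota_dz_m'$. For the other large indices put $z_m=\zeta_m$. Choose the finitely many remaining $z_m$ in decreasing order of $m$, each as a root of its own equation.

Now consider the equation at $m=1$ for this solution. By transitivity, $Q_P=Q$ only for the one-block partition $\hat1$. So (12) gives $\|w(\hat1;s)\|=1$ and $\|w(P;s)\|<1$ for $P\ne\hat1$. The same then holds for the $c(P;s)$.

Thus the term $c(\hat1;s)z_d$ of $\Psi(s;z_1,\dots,z_d)$ has absolute value $g^d$, and all other terms are strictly smaller. It follows that $\|z_1\|=g^d>g$, a contradiction. ∎

### 6.4. Proof of Theorem C

Suppose that continuation along a path $\Gamma$ in $\operatorname{Re}s>0$ produces a germ of a meromorphic function $\varphi$ on
$$D=\{|s-it_0|<\varepsilon,\ \operatorname{Re}s>0\}.$$
We claim that
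$$\zeta_n\notin B_n(\zeta)\qquad\text{for all large }n\in M. \tag{17}$$

Let $n^+$ be the successor of $n$ in $M$. Take $n$ so large that $\Gamma$ lies in $\operatorname{Re}s>\sigma_0/n$. If $\zeta_n\in B_n(\zeta)$, then
$$\zeta_n\,P_2(\zeta)=P_1(\zeta),\qquad P_2(\zeta)\ne0,$$
for some polynomials $P_1,P_2$ over $\mathbb Q[p^{-s},\ \zeta_m:m\in M,\ m>n]$. Their coefficients are holomorphic on $\operatorname{Re}s>\sigma_0/n^+$.

Continue this identity along $\Gamma$. We get $\zeta_nP_2(\varphi)=P_1(\varphi)$ on the connected set $D\cap\{\operatorname{Re}s>\sigma_0/n\}$, and $P_2(\varphi)$ is not identically zero. So $\zeta_n$ extends meromorphically to $D\cap\{\operatorname{Re}s>\sigma_0/n^+\}$. Equivalently, the Dirichlet series $\zeta$ extends meromorphically to
$$D_n=\{|s-int_0|<n\varepsilon,\ \operatorname{Re}s>\sigma_0n/n^+\}.$$

Since $n^+\le2n$, inequality (13) applied to $\log(n^+/n)$ gives, as in [T],
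$$\sigma_0-\sigma_0n/n^+\ge\eta_n:=(\log n)^{-C_2}$$
for a constant $C_2$ and all large $n$. So for large $n$, the set $D_n$ contains every disc of radius $\eta_n$ centred at a point $\sigma_0+it$ with $|t-nt_0|\le n\varepsilon/2$. These $t$ fill an interval of length $n\varepsilon$, which eventually exceeds $\eta_n^{-C_1}$. This contradicts Lemma 5 and proves (17).

By (15) and (17), for large $n\in M$ the element $\zeta_n$ has degree $d$ over both $B_n$ and $B_n(\zeta)$. Computing $[B_n(\zeta,\zeta_n):B_n]$ in two ways gives
$$[B_{n-1}(\zeta):B_{n-1}]=[B_n(\zeta):B_n].$$
So these degrees are eventually constant, which contradicts Lemma 7.

Finally, suppose $\zeta$ continues holomorphically along a path up to an end point $it_0$. Then the branch at a point of the path close to $it_0$ extends to a disc around $it_0$, which we have just excluded. ∎

## References

[B] L. Bartholdi, *Representation zeta functions of self-similar branched groups*, Groups Geom. Dyn. 11 (2017), 29–56; arXiv:1303.1805.

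[Ba] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[BD] C. Banderier and M. Drmota, *Formulae and asymptotics for coefficients of algebraic functions*, Combin. Probab. Comput. 24 (2015), 1–53.

[BH] L. Bartholdi and P. de la Harpe, *Representation zeta functions of wreath products with finite groups*, Groups Geom. Dyn. 4 (2010), 209–249; arXiv:0809.0131.

[CGFS] F. Chung, R. Graham, P. Frankl and J. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986), 23–37.

[D] H. Delange, *Généralisation du théorème de Ikehara*, Ann. Sci. École Norm. Sup. 71 (1954), 213–242.

[FS] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

[I] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[LM] A. Lubotzky and B. Martin, *Polynomial representation growth and the congruence subgroup problem*, Israel J. Math. 144 (2004), 293–316.

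[T] R. Tijdeman, *On integers with many small prime factors*, Compositio Math. 26 (1973), 319–330.

[V] J. D. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985), 183–216.
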